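\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\M{\mathbb M}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\re{\operatorname{Re}}

\begin{document}

\title{Exact Decay Rates and Asymptotic Profiles for a Nematic Liquid Crystal Model with Kinematic Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how solutions of the nematic liquid crystal system with kinematic transport approach equilibrium on the torus. In $2D$ for all regular data, and in $3D$ for large viscosity or near energy minimizers, a non-stationary solution obeys one of two laws. Either its distance to the limit is comparable to $t^je^{-\lambda t}$, or there is a rational $\beta\in(0,1]$ such that $t^\beta(d-d_\infty)$ tends to a nonzero Jacobi field. In the second case the velocity decays a full power of $t$ faster, and $t^{1+\beta}v$ tends to the solution of a Stokes type problem. Examples show that these rates are attained. In $3D$, algebraically converging solutions exist if and only if the penalty parameter is at most $1/(2\pi)$.
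\medskip

\noindent\textbf{Keywords}: Liquid crystal flows, kinematic transport, exact convergence rate, indefinite gradient structure, shadowing.\\
\textbf{AMS Subject Classification}: 35B40, 35Q35, 37C50, 76A15.
\end{abstract}

\section{Introduction}

This paper concerns the following model of nematic liquid crystal flow (cf. \cite{SL,WXL}):
\begin{align}
&v_t+v\cdot\nabla v-\nu\Delta v+\nabla P
=-\nabla\cdot[\nabla d\odot\nabla d-\alpha\,\mu\otimes d+(1-\alpha)\,d\otimes\mu],\label{1}\\
&\nabla\cdot v=0,\label{2}\\
&d_t+K(d)v=-\mu,\qquad \mu=-\Delta d+f(d),\label{3}
\end{align}
on $\T^n\times(0,\infty)$, where $\T^n=\R^n/\mathbb Z^n$, $n=2,3$, and
\[
K(d)v=(v\cdot\nabla)d-\alpha(\nabla v)d+(1-\alpha)(\nabla^Tv)d,\qquad (\nabla v)_{ij}=\partial_jv_i.
\]
The unknowns are the velocity $v$, the pressure $P$ and the director $d\in\R^n$. The viscosity is $\nu>0$, and $\alpha\in[0,1]$ describes the shape of the molecules, from discs ($\alpha=0$) to rods ($\alpha=1$). The function $f$ is the gradient of $F(d)=\frac1{4\eta^2}(|d|^2-1)^2$, $\eta>0$. As in \cite{WXL}, the elastic and relaxation constants are set equal to one. Until Section 6, $v$ has zero mean. Smooth solutions satisfy the energy law
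\begin{equation}\label{energy}
\frac{d}{dt}\Big(\frac12\|v\|^2+E(d)\Big)=-\nu\|\nabla v\|^2-\|\mu\|^2,\qquad
E(d)=\frac12\|\nabla d\|^2+\int F(d)\,dx.
\end{equation}
Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\T^n)$. We write $V$ for the space of solenoidal $H^1$ fields of zero mean.

Wu, Xu and Liu \cite[Theorem 1.1]{WXL} proved that for $n=2$ and any $(v_0,d_0)\in V\times H^2$ there is a unique global solution, smooth for $t>0$, and that
\begin{equation}\label{H}
\|v(t)\|_{H^1}+\|d(t)-d_\infty\|_{H^2}\le C(1+t)^{-\beta_0},\qquad -\Delta d_\infty+f(d_\infty)=0.
\end{equation}
Their exponent is $\beta_0=\theta/(1-2\theta)$, where $\theta$ is a \L ojasiewicz--Simon exponent of $d_\infty$. They obtained the same result for $n=3$ when $\nu$ is large or the data are close to an absolute minimizer of $E$ \cite[Theorems 1.2, 1.3]{WXL}. Upper bounds of this form were later found for weak solutions \cite{PRS}, for the general Ericksen--Leslie system \cite{WXL2} and for a $Q$-tensor model \cite{CRWX}. These results do not say whether a solution has a definite rate, whether algebraic decay really occurs, or whether $v$ and $d$ relax at the same speed.

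We answer these questions. Put $K=K(d_\infty)$ and $L=-\Delta+f'(d_\infty)$. Let $S$ be the Stokes operator and let $K^*$ be the adjoint of $K:V\to L^2$. The linearization of the system at $(0,d_\infty)$ is $u_t+\cA u=0$, with
\[
\cA(v,e)=(\nu Sv-K^*Le,\ Kv+Le).
\]

\begin{theorem}\label{main}
Let $\nu,\eta>0$ and $\alpha\in[0,1]$. If $n=2$, let $(v,d)$ be the solution with arbitrary data in $V\times H^2$. If $n=3$, let it be any smooth solution satisfying \eqref{H} for some $\beta_0>0$. Unless $(v,d)$ is stationary, exactly one of the following holds.

\smallskip\noindent
{\rm(A)} There are a rational number $\beta\in(0,1]$ and a nonzero $\phi\in\ker L$ such that, as $t\to\infty$,
\begin{equation}\label{profiles}
t^\beta(d-d_\infty)\to\phi,\qquad t^{1+\beta}d_t\to-\beta\phi,\qquad t^{1+\beta}v\to v_*\qquad\text{in }C^\infty(\T^n).
\end{equation}
The field $v_*\in V$ is the unique solution of
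\begin{equation}\label{stokes}
\nu(\nabla v_*,\nabla w)+(Kv_*,Kw)=\beta(\phi,Kw),\qquad\forall\,w\in V.
\end{equation}

\noindent
{\rm(B)} There are $\lambda'>\lambda>0$ and a nonzero finite sum $\xi$ of generalized eigenvectors of $\cA$, whose eigenvalues have real part $\lambda$, such that
\[
(v,d-d_\infty)=e^{-t\cA}\xi+O(e^{-\lambda't})\qquad\text{in }C^\infty(\T^n).
\]

Thus the left-hand side of \eqref{H} is asymptotic to $\|\phi\|_{H^2}\,t^{-\beta}$ in case {\rm(A)}. In case {\rm(B)} it lies between two positive multiples of $t^je^{-\lambda t}$ for large $t$, with an integer $j\ge0$.
\end{theorem}

In particular the bound for $v$ in \eqref{H} always improves to $C(1+t)^{-1-\beta_0}$. The second theorem says when (A) occurs.

\begin{theorem}\label{sharp}
Let $\nu>0$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item[\rm(i)] If $\eta>\frac1{2\pi}$, no solution is of type {\rm(A)}. If $\eta=\frac1{2\pi}$, there is one with $\beta=\frac12$.
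\item[\rm(ii)] For $n=2$ and a sequence of values $\eta\to0$, and for $n=3$ and every $\eta<\frac1{2\pi}$, there is a solution of type {\rm(A)} with $\beta=\frac12$ and $v_*\ne0$.
\item[\rm(iii)] For $n=3$ and $\eta^{-2}=20\pi^2$, there is also one with $\beta=1$.
\end{enumerate}
\end{theorem}

In (ii) the director relaxes exactly like $t^{-1/2}$ and the velocity exactly like $t^{-3/2}$. We do not determine whether exponents other than $\frac12$ and $1$ occur.

The closest earlier results concern gradient systems. Kurdyka, Mostowski and Parusi\'nski \cite{KMP} proved Thom's conjecture that the secants of an analytic gradient trajectory converge. Choi and Hung \cite{CH} found the exact rate and the limiting direction for the evolution equations of Simon \cite{Si}. Their result is the model for the first limit in \eqref{profiles}. See also \cite{GGH} for the slow--fast alternative in semilinear equations with self-adjoint linear part. These theorems do not apply to \eqref{1}--\eqref{3}, whose linearization is not self-adjoint even at leading order. Moreover, the velocity is driven by $d_t$, so its profile requires the convergence of tangents and not only of secants. For finite dimensional gradient flows this was obtained only recently, through the non-oscillation theorems of Ding \cite{Di} and of Do, Jentzen and Kuckuck \cite{DJK}. We use the latter theorem, quoted as Theorem \ref{djk} below.

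The proof has three parts. First, the system is the gradient flow of $E(d)-\frac12\|v\|^2$ for an \emph{indefinite} metric, which is positive in the slow directions. This reflects the Onsager symmetry of the coupling and resembles the structure of Brayton and Moser \cite{BM} for electrical networks. It reduces the system to a polynomial gradient flow, up to an error $O(t^{-N})$. Second, we prove that such an approximate trajectory is shadowed by an exact one. Third, we exclude decay faster than every exponential by a nonlinear version of Agmon's completeness argument \cite{Ag}.

Section 2 collects the linear theory and the gradient structure. Section 3 treats finite dimensional flows. Theorems \ref{main} and \ref{sharp} are proved in Sections 4 and 5. Section 6 deals with a nonzero mean velocity.

\section{Preliminaries}

Fix an equilibrium $d_\infty$. It is smooth, and $|d_\infty|\le1$ by the maximum principle. For $k\ge0$ let $\cX_k$ consist of the pairs $u=(v,e)\in H^k\times H^{k+1}$ with $v$ solenoidal and of zero mean, normed by
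\[
\|u\|_k^2=\|\Lambda^kv\|^2+\|\Lambda^{k+1}e\|^2,\qquad\Lambda=(1-\Delta)^{1/2}.
\]
An estimate in $\cX_\infty=\bigcap_k\cX_k$ means an estimate in every $\cX_k$. Spaces are complexified when necessary. For $u=(v,d-d_\infty)$ the system reads
\begin{equation}\label{abstract}
u_t=\cF(u)=-\cA u+\cN(u),
\end{equation}
where $\cN$ is a polynomial map without constant or linear terms. If $\|u\|_1,\|\tilde u\|_1\le1$, then
\begin{equation}\label{tame}
\begin{split}
\|\cN(u)-\cN(\tilde u)\|_k\le{}& C_k(\|u\|_1+\|\tilde u\|_1)\|u-\tilde u\|_{k+2}\\
&+C_k(\|u\|_{k+2}+\|\tilde u\|_{k+2})\|u-\tilde u\|_1.
\end{split}
\end{equation}
Indeed, with $w=(v,\nabla e)$, one has to estimate in $H^{k+1}$ the products $ww$ and $e\nabla w$ and polynomials in $e$. This follows from the Leibniz rule, the embeddings $H^1\subset L^4$, $H^2\subset L^\infty$, and interpolation.

\begin{lemma}\label{linear}
The operator $\cA$ on $\cX_0$ satisfies $D(\cA^k)=\cX_{2k}$, and its resolvent belongs to the Schatten class of any order $p>3/2$. There is $\omega<\pi/3$ such that
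\begin{equation}\label{resolvent}
|\zeta|\,\|(\cA-\zeta)^{-1}\|_{\cX_0\to\cX_0}+\|(\cA-\zeta)^{-1}\|_{\cX_0\to\cX_2}\le C
\end{equation}
for all large $\zeta$ with $|\arg\zeta|\ge\omega$. The only possible eigenvalue on $i\R$ is $0$. It is semisimple, and $\ker\cA=\{0\}\times\ker L$.
\end{lemma}

\begin{proof}
Use $(v,\Lambda e)$ as the unknown, and extend $\cA$ by $\nu\Lambda^2$ to the orthogonal complement of the admissible velocities. We get a classical pseudodifferential operator of order two. At a unit covector $\xi$ its principal symbol is
\begin{equation}\label{symbol}
\begin{pmatrix}\nu I&-\kappa^*\\ \kappa&I\end{pmatrix},\qquad
\kappa w=-i\alpha(d_\infty\cdot\xi)w'+i(1-\alpha)(d_\infty\cdot w')\xi,
\end{equation}
where $w'=w-(w\cdot\xi)\xi$. The singular values $s$ of $\kappa$ are at most $1$, and the eigenvalues of \eqref{symbol} solve $(\zeta-\nu)(\zeta-1)+s^2=0$. Real roots are positive. For the other roots,
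\[
\cos(\arg\zeta)=\frac{1+\nu}{2\sqrt{\nu+s^2}}\ge\frac{\sqrt{1+\nu}}2>\frac12 .
\]
Hence \eqref{resolvent} is the standard estimate on rays that avoid the spectrum of the principal symbol \cite{Se}. Ellipticity gives the domains, and the Schatten property follows because $n\le3$.

Suppose $\cA(v,e)=i\sigma(v,e)$ with $\sigma\in\R$, or $\cA(v,e)=(0,\phi)$ with $L\phi=0$. Pair the equation in $L^2$ with $(v,Le)$ and take real parts. In both cases $\nu\|\nabla v\|^2+\|Le\|^2=0$, which proves the remaining assertions.
\end{proof}

Thus $-\cA$ generates an analytic semigroup. Let $\Pi_+,\Pi_0,\Pi_-$ be the spectral projections of $\cA$ for positive, zero and negative real part. On every $\cX_{2k}$,
\begin{equation}\label{dich}
\|e^{-t\cA}\Pi_+\|+\|e^{t\cA}\Pi_-\|\le C_ke^{-\delta t}\quad(t\ge0),\qquad\cA\Pi_0=0,
\end{equation}
for some $\delta>0$.

\begin{lemma}\label{smooth}
Let $u$ be a smooth solution with $\|u(t)\|_1\to0$, and let $a>0$. A bound $u=O(t^{-a})$ or $u=O(e^{-at})$ in $\cX_0$ implies the same bound in $\cX_\infty$.
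\end{lemma}

\begin{proof}
The Hermitian part of \eqref{symbol} is positive. G\aa rding's inequality and \eqref{tame} give, for $k\ge1$,
\[
\tfrac{d}{dt}\|u\|_k^2+(c_k-C_k\|u\|_1)\|u\|_{k+1}^2\le C_k\|u\|_0^2.
\]
By interpolation, $\frac d{dt}\|u\|_k^2+3a\|u\|_k^2\le C_{k,a}\|u\|_0^2$ for large $t$. Now integrate.
\end{proof}

We turn to the gradient structure. Let $\cY=V\times L^2$ and
\[
\cL(u)=E(d)-E(d_\infty)-\tfrac12\|v\|^2,\qquad\cL'(u)=(-v,\mu).
\]
For $u\in\cX_1$ define a symmetric operator $\M(u):\cY\to\cY'$, affine in $u$, by
\begin{align*}
\langle\M(u)(w,\psi),(\tilde w,\tilde\psi)\rangle={}&-\nu(\nabla w,\nabla\tilde w)-((\nabla v+\nabla^Tv)w,\tilde w)\\
&-(\psi,K(d)\tilde w)-(K(d)w,\tilde\psi)+(\psi,\tilde\psi).
\end{align*}

\begin{lemma}\label{structure}
We have $\cF(u)=-\M(u)\cL'(u)$. The operator $\M(u)$ is invertible for small $\|u\|_1$, and the form $\langle\xi,\M(0)^{-1}\xi\rangle$ is positive definite on $\ker\cA$.
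\end{lemma}

\begin{proof}
The right-hand side of \eqref{1}, tested with $\tilde w\in V$, equals $(\mu,K(d)\tilde w)$. Also $(\nabla v+\nabla^Tv)v=v\cdot\nabla v+\frac12\nabla|v|^2$. This gives the identity. The equation $\M(0)(w,\psi)=(h,\phi)$ is equivalent to
\begin{equation}\label{inverse}
\psi=\phi+Kw,\qquad(\nu S+K^*K)w=-h-K^*\phi,
\end{equation}
so it is uniquely solvable. If $h=0$, then $K^*\psi=-\nu Sw$, and
$(\phi,\psi)=\|\psi\|^2-(Kw,\psi)=\|\psi\|^2+\nu\|\nabla w\|^2$. This is positive for $\phi\ne0$.
\end{proof}

Finally we quote the non-oscillation theorem. \emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$, which contains all semialgebraic functions and the polar angle on a sector. See \cite{DM} for the basic properties of definable sets.

\begin{theorem}[{\cite[Theorem 1.3]{DJK}}]\label{djk}
Let $B$ be a Euclidean ball centered at $0$, let $U\subset B$ be open, and let $\Phi\in C^1(U)$ be definable. Let $\mathsf G$ be a definable Lipschitz map from $B$ to the symmetric positive definite matrices. Suppose that a $C^1$ curve $\gamma:[T,\infty)\to U$ solves $\dot\gamma=-\mathsf G(\gamma)\nabla\Phi(\gamma)$ and tends to $0$. Then, for every definable set, $\gamma(t)$ lies in it for all large $t$ or outside it for all large $t$.
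\end{theorem}

The theorem requires neither $0\in U$ nor uniqueness for the differential equation. We shall exploit both facts.

\section{Results in the Finite Dimensional Case}

In this section $W$ is a polynomial on $\R^m$ with $W(z)=O(|z|^3)$, $M$ is a symmetric matrix polynomial with $M(0)=I$, and $X=-M\nabla W$.

\subsection{Shadowing}

\begin{proposition}\label{shadow}
Let $N\ge140$. If a $C^1$ curve satisfies $z(t)\to0$ and $\dot z=X(z)+O(t^{-N-2})$, then $z=\gamma+O(t^{-N})$ for a solution $\gamma$ of $\dot\gamma=X(\gamma)$.
\end{proposition}

We first shadow $z$ on intervals where the Hessian of $W$ varies little. If infinitely many intervals were needed, we could join the shadows into an oscillating trajectory of a larger gradient system, contrary to Theorem \ref{djk}.

\begin{proof}
We work on $[T,\infty)$ and increase $T$ as needed.

\textbf{Step 1. Finite length.}
The function $Y=W(z)+t^{-3}$ tends to $0$ and satisfies $-\dot Y\ge c(|\nabla W(z)|+t^{-2})^2$, so it is positive. The \L ojasiewicz inequality, with an exponent $\theta\le1/3$, gives $Y^{1-\theta}\le C(|\nabla W(z)|+t^{-2})$. Hence $-\frac d{dt}Y^\theta\ge c|\nabla W(z)|$, and $|\nabla W(z(t))|$ is integrable.

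\textbf{Step 2. Local shadows.}
For $z$ near $0$ put $G=M^{1/2}$ and
\[
A(t,z)=t^2G\,\nabla^2W\,G-NtI,\qquad Q(t,z)=A(I+A^2)^{-1/2}.
\]
The symmetric matrix $Q$ is smooth and semialgebraic, and $\|Q\|\le1$. Its derivatives of order $k$ are $O(t^{2+4k})$, because the map $P\mapsto P^{-1/2}$ has bounded derivatives on $\{P\ge I\}$. For an interval $J$ let $\operatorname{Var}J$ be the sum of the total variations on $J$ of the entries of $Q(t,z(t))$.

We claim that there is $\epsilon_0>0$ such that every closed interval $J\subset[T,\infty)$ with $\operatorname{Var}J\le\epsilon_0$ carries an exact solution $\gamma$ with $|\gamma-z|\le2t^{-N}$.

Write $\gamma=z+t^{-N}G(z)\zeta$. Since $DX=-M\nabla^2W+O(|\nabla W|)$, the equation for $\gamma$ becomes
\begin{equation}\label{zeta}
\dot\zeta=-t^{-2}A(t,z(t))\zeta+\rho(t,\zeta),\qquad|\rho|\le C(|\nabla W(z)|+t^{-2})\quad\text{for }|\zeta|\le1.
\end{equation}
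Let $J=[t_1,t_2]$. Choose $c\in[-\frac12,\frac12]$ at distance at least $1/(2m+2)$ from the spectrum of $Q$ at time $t_1$. For small $\epsilon_0$, half of this gap persists on $J$. The spectral projection $P(t)$ of $Q$ for $(c,\infty)$ therefore satisfies $\int_J\|\dot P\|\le C_m\epsilon_0$. It commutes with $A$, and we have $A\ge-I$ on its range and $A\le I$ on its kernel.

The solution of $\dot O=[\dot P,P]O$, $O(t_1)=I$, is orthogonal and satisfies $O^TPO=P(t_1)$. Substituting $\zeta=O\tilde\zeta$, we may assume in \eqref{zeta} that $P$ is constant, at the cost of adding $2\|\dot P\|$ to the bound for $\rho$. The propagator $\mathcal U(t,s)$ of the linear part has norm at most $2$ forward in time on the range of $P$, and backward in time on its kernel. By Step 1, for small $\epsilon_0$ and large $T$ the compact map
\[
\zeta\mapsto\int_{t_1}^t\mathcal U(t,s)P\rho(s,\zeta(s))\,ds-\int_t^{t_2}\mathcal U(t,s)(I-P)\rho(s,\zeta(s))\,ds
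\]
preserves the unit ball of $C(J)$. Schauder's theorem proves the claim. The Arzel\`a--Ascoli theorem extends it to unbounded $J$.

It remains to prove that $\operatorname{Var}[T,\infty)<\infty$. Suppose not, and divide $[T,\infty)$ into consecutive intervals $I_1,I_2,\dots$ with $\operatorname{Var}I_j=\epsilon_0/5$.

\textbf{Step 3. Sign changes.}
Put $\epsilon_1=\epsilon_0/(5m^2)$. For an entry $q$ of $Q$ put $q^\sharp=\partial_tq+X\cdot\nabla q$. Let $\{a_l(t,z)\}$ be the finite family consisting of all the functions
\[
t^2q^\sharp\qquad\text{and}\qquad 8q/\epsilon_1-i\quad(i\in\mathbb Z,\ |i|\le8/\epsilon_1).
\]
They are semialgebraic, and their derivatives of order at most two are $O(t^{16})$.

On each $I_j$, some $a_l(t,z(t))$ takes both a value $\ge1$ and a value $\le-1$. To see this, choose an entry $q$ whose variation on $I_j$ is at least $\epsilon_1$. Along $z$ we have $\dot q=q^\sharp+o(t^{-2})$. If $t^2q^\sharp$ does not have the required property, then $\dot q\ge-2t^{-2}$ on all of $I_j$, or $\dot q\le2t^{-2}$ on all of $I_j$. The values of $q$ at the endpoints then differ by at least $\epsilon_1-4/T\ge\epsilon_1/2$. So one of the functions $8q/\epsilon_1-i$ has the property.

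\textbf{Step 4. A gradient system with switches.}
Set $b=18$ and $\varrho=60$. Let $\chi$ be a semialgebraic $C^2$ function with $\chi(a)=\pm1$ for $\pm a\ge\frac12$. Let $h$ be the semialgebraic $C^1$ function with $h(0)=0$ and $h'(\sigma)=\sqrt{(1-|\sigma|)_+}$. For unknowns $\tilde z\in\R^m$ and $\sigma_{li}\in[-1,1]$ consider
\begin{equation}\label{switch}
\begin{aligned}
\dot{\tilde z}_i&=X_i(\tilde z)+t^{-2\varrho}\sum_l(\sigma_{li}-\sigma_{l0}),&&1\le i\le m,\\
\dot\sigma_{li}&=bt^{b-1}\chi(a_l(t,\tilde z))\,h'(\sigma_{li}),&&0\le i\le m.
\end{aligned}
\end{equation}
We claim that along any $C^1$ solution with $\tilde z\to0$, each $\sigma_{l0}$ eventually has a constant sign.

Put $\tau=1/t$, and let $y_{li}\in\R^2$ have length $\tau^\varrho$ and polar angle $\sigma_{li}$. Then $(\tau,\tilde z,y)\to0$. Let $D\subset\R^2$ be the set of points with length in $(\frac12,2)$ and angle in $(-\frac32,\frac32)$. In a small ball $B$ of the variables $(\tau,\tilde z,y)$, let $U$ be the open set where $\tau>0$ and all $y_{li}/\tau^\varrho\in D$. On $U$, regard $\sigma_{li}$ as the angle of $y_{li}$ and define
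\[
\Psi=\sum_{l,i}\Big[\frac\varrho2\,\tau|y_{li}|^2-b\,\tau^{2\varrho+1-b}\chi(a_l(1/\tau,\tilde z))\,h(\sigma_{li})\Big],\qquad
\Phi=\frac{\tau^3}3+W(\tilde z)+\Psi.
\]
The function $\Phi$ is definable and $C^1$. In polar coordinates one sees that our curve satisfies $\dot y=-\nabla_y\Phi$.

For the other variables put $M_0=\operatorname{diag}(1,M(\tilde z))$, $p=\nabla_{\tau,\tilde z}\Phi$, and
\[
r=-M_0\nabla_{\tau,\tilde z}\Psi-\Big(0,\ \tau^{2\varrho}\big(\textstyle\sum_l(\sigma_{li}-\sigma_{l0})\big)_{i=1}^m\Big).
\]
Then $(\dot\tau,\dot{\tilde z})=-(M_0p+r)$ along the curve. The maps $p$ and $r$ are $C^1$ on $U$, since $\sigma_{li}$ does not depend on $(\tau,\tilde z)$. The bounds for $a_l$ and $|\nabla\sigma_{li}|\le2\tau^{-\varrho}$ give
\[
r=O(\tau^{\varrho+4}),\qquad Dr=O(\tau^4),\qquad|p|\ge\tau^2/2,\qquad Dp=O(1).
\]
We absorb $r$ into the metric, in the spirit of \cite{BCF}. The symmetric matrix
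\[
\Xi=\frac{rp^T+pr^T}{|p|^2}-\frac{(r\cdot p)\,pp^T}{|p|^4}
\]
satisfies $\Xi p=r$, $\Xi=O(\tau^{\varrho+2})$ and $D\Xi=O(1)$. Choose a definable Lipschitz function $\psi$, compactly supported in $D$ and equal to $1$ on the unit arc with angles in $[-1,1]$. The gradient of $\psi(y_{li}/\tau^\varrho)$ is $O(\tau^{-\varrho})$. Hence $\hat\Xi=\Xi\prod_{l,i}\psi(y_{li}/\tau^\varrho)$, extended by zero, is definable and Lipschitz on $B$.

If $B$ is small, $\mathsf G=\operatorname{diag}(M_0+\hat\Xi,I)$ is positive definite. Our curve is a trajectory of $-\mathsf G\nabla\Phi$, so the claim follows from Theorem \ref{djk}.

\textbf{Step 5. Joining the shadows.}
By Step 2 there are exact solutions $\gamma_j$ on $I_{2j-1}\cup\dots\cup I_{2j+3}$ with $|\gamma_j-z|\le2t^{-N}$. We construct a solution of \eqref{switch}, starting with $\tilde z=\gamma_1$ and all $\sigma_{li}=-1$. Whenever, for each $l$, the variables $\sigma_{l0},\dots,\sigma_{lm}$ share a value $\pm1$, they may stay constant, and $\tilde z$ then follows the flow of $X$.

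Suppose that $j\ge2$ and $\tilde z$ is following $\gamma_{j-1}$. Let $l$ be the index given by Step 3 for $I_{2j}$, and let $-\varepsilon\in\{\pm1\}$ be the current value of the $\sigma_{li}$. Choose $t_j\in I_{2j}$ with $\varepsilon a_l(t_j,z(t_j))\ge1$, and put
\[
J_j=\{t:\ |t^b-t_j^b|\le3\}.
\]
This interval has length $O(t_j^{-17})$, so $\operatorname{Var}J_j=o(1)$. Here and below, $o(1)$ is uniform as $T\to\infty$. Hence the intervals $J_j$ are disjoint, and both $\gamma_{j-1}$ and $\gamma_j$ are defined on $J_j$.

Let $\varsigma$ be the odd function equal to $1-(1-s/2)_+^2$ for $s\ge0$. It solves $\varsigma'=h'(\varsigma)$. For $\delta\in[-1,1]^m$ and $\delta_0=0$, set
\[
\sigma_{li}(t)=\varepsilon\,\varsigma(t^b-t_j^b+\varepsilon\delta_i),\qquad t\in J_j.
\]
These functions pass from $-\varepsilon$ to $\varepsilon$. Keep the other switches constant, and solve the first equation of \eqref{switch} on $J_j$, starting on $\gamma_{j-1}$. Then $|\tilde z(t)-z(t_j)|=O(t_j^{-17})$, so $\chi(a_l(t,\tilde z))=\varepsilon$ on $J_j$. Thus the second equation of \eqref{switch} holds too.

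We have $\int_{J_j}(\sigma_{li}-\sigma_{l0})\,bt^{b-1}dt=2\delta_i$ and $1-b-2\varrho=-137$. By Gronwall's lemma, at the right endpoint of $J_j$,
\[
\tilde z-\gamma_{j-1}=\tfrac2b\,t_j^{-137}(\delta+o(1)),
\]
uniformly and continuously in $\delta$. On the other hand $\gamma_j-\gamma_{j-1}=O(t_j^{-140})$. By Brouwer's theorem we can choose $\delta$ so that $\tilde z=\gamma_j$ at this endpoint. We then follow $\gamma_j$ and repeat.

The result is a $C^1$ solution of \eqref{switch} with $\tilde z\to0$. There are finitely many indices $l$, so some $\sigma_{l0}$ changes sign infinitely often. This contradicts Step 4.
\end{proof}

\subsection{Convergence Rate of Exact Trajectories}

The next lemma is essentially known: compare the characteristic exponents of \cite{KMP}, the rates in \cite{CH} and the convergence of tangents in \cite{DJK}. We include a proof.

\begin{lemma}\label{rate}
Let $\gamma\not\equiv0$ solve $\dot\gamma=X(\gamma)$, with $\gamma=O(t^{-\beta_0})$ for some $\beta_0>0$. There are a rational $\beta\in(0,1]$ and $z_*\ne0$ such that $t^\beta\gamma\to z_*$ and $t^{1+\beta}\dot\gamma\to-\beta z_*$.
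\end{lemma}

\begin{proof}
Put $r=|\gamma|$. Since $|\dot\gamma|\le Cr^2$, we have $r\ge c/t$. Apply Theorem \ref{djk} to the curve $(1/t,\gamma)$ and the potential $\tau^3/3+W$. Every rational function of $(t,\gamma,r)$ eventually has a constant sign. Its derivative is of the same kind, so it has a limit in $[-\infty,\infty]$.

In particular $\gamma/r$ tends to a unit vector $\omega$, and $t\dot r/r\to-\beta$, where $\beta_0\le\beta\le1$ by the bounds for $r$. The limit of $t\frac d{dt}(\gamma/r)$ must be $0$, because $\gamma/r$ is bounded. Using l'H\^opital's rule, we obtain
\begin{equation}\label{Wr}
\frac{t\dot\gamma}r\to-\beta\omega,\qquad
W(\gamma)=\int_t^\infty M^{-1}\dot\gamma\cdot\dot\gamma\,ds\sim\frac{\beta^2}{1+2\beta}\,\frac{r^2}t .
\end{equation}
Hence, for a suitable $C_0$, the curve eventually lies in the semialgebraic set
\[
\Sigma=\{z:\ W(z)>0,\ |z||\nabla W(z)|\le C_0W(z)\}.
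\]

Let $\Sigma_r=W(\Sigma\cap\{|z|=r\})$. For $w\in\Sigma_r$ choose semialgebraically $\zeta(r,w)\in\Sigma$ with $|\zeta|=r$ and $W(\zeta)=w$. Differentiation in $w$ gives $1\le C_0w|\partial_w\zeta|/r$ almost everywhere. Each component of $\zeta(r,\cdot)$ is bounded by $r$ and has a uniformly bounded number of intervals of monotonicity. Therefore $\int_{\Sigma_r}dw/w\le C$, uniformly in $r$.

For small $r$, the set $\Sigma_r$ is a finite union of points and intervals whose endpoints are semialgebraic in $r$. By the last estimate, the endpoints of each interval have a bounded ratio. Their Puiseux expansions give a rational $\ell$ such that $W(\gamma)/r^\ell$ lies between two positive constants along a sequence $t\to\infty$. An integer power of this quotient has a limit, so the quotient tends to a positive number. By \eqref{Wr}, so does $tr^{\ell-2}$. Thus $\beta=1/(\ell-2)$, and the lemma follows.
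\end{proof}

\section{Exact Convergence Rates}

We prove Theorem \ref{main}. We may take $\beta_0\le1$ in \eqref{H}. By Lemma \ref{smooth}, $u=O(t^{-\beta_0})$ in $\cX_\infty$.

\subsection{Reduction to a Gradient Flow}

Identify $\ker\cA$ with $\R^m$ by a basis that is orthonormal for the form in Lemma \ref{structure}. Let $\Theta$ be a $C^2$ map from a neighborhood of $0$ in $\ker\cA$ into $\cX_2$, with $\Theta(z)=z+O(|z|^2)$ and $\Pi_0\Theta(z)=z$. Put
\[
Z=\Pi_0\cF(\Theta)=O(|z|^2),\qquad R=\cF(\Theta)-D\Theta\,Z,
\]
\[
W=\cL(\Theta),\qquad g=(D\Theta)^*\,\M(\Theta)^{-1}D\Theta.
\]
By Lemma \ref{structure}, $g$ is symmetric, $g(0)=I$, and
\begin{equation}\label{reduced}
\cL'(\Theta)=-\M(\Theta)^{-1}(D\Theta\,Z+R),\qquad Z=-g^{-1}\nabla W+O(\|R\|_0).
\end{equation}
The second identity follows from the first by applying $(D\Theta)^*$.

For every $j\ge2$ there is a polynomial $\Theta$ with coefficients in $\cX_\infty$ for which $R=O(|z|^j)$. For $j=2$ take $\Theta(z)=z$. If $R$ has lowest term $R_j$, then $\Pi_0R_j=0$, and adding $(\cA|_{\ker\Pi_0})^{-1}R_j$ to $\Theta$ raises the order of $R$.

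Fix $N=140$ and such a $\Theta$ with $j\beta_0\ge N+2$. Then $W$ is a polynomial, $W=O(|z|^3)$, and $g$ is analytic. Let $M$ be the Taylor polynomial of degree $j$ of $g^{-1}$. The field $X=-M\nabla W$ is as in Section 3, and $Z=X+O(|z|^j)$.

Put $z=\Pi_0u$, $w=u-\Theta(z)$ and $\mathcal R=\cN(u)-\cN(\Theta(z))$. From \eqref{abstract},
\[
\dot z=Z(z)+\Pi_0\mathcal R,\qquad
w_t+\cA w=R(z)+(I-D\Theta(z)\Pi_0)\mathcal R,\qquad\Pi_0w=0.
\]
Suppose that $w=O(t^{-i\beta_0})$ in $\cX_\infty$ with $i<j$, as is the case for $i=1$. By \eqref{tame}, the right-hand side of the equation for $w$ is $O(t^{-(i+1)\beta_0})$ in $\cX_\infty$. Integrate $\Pi_+w$ forward and $\Pi_-w$ backward from infinity. By \eqref{dich}, $w$ obeys the same bound.

By induction $w=O(t^{-N-2})$, and so $\dot z=X(z)+O(t^{-N-2})$. Proposition \ref{shadow} gives a solution of $\dot\gamma=X(\gamma)$ with
\begin{equation}\label{approx}
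u=\Theta(\gamma)+O(t^{-N}),\qquad u_t=\cF(u)=D\Theta(\gamma)\dot\gamma+O(t^{-N})\qquad\text{in }\cX_\infty.
\end{equation}
If $m=0$, this holds with $\gamma=0$.

\subsection{Algebraic Convergence}

Suppose that $\gamma\not\equiv0$. Lemma \ref{rate} and \eqref{approx} give $t^\beta u\to(0,\phi)$ and $t^{1+\beta}u_t\to(0,-\beta\phi)$ in $\cX_\infty$, with $0\ne\phi\in\ker L$. By Lemma \ref{structure},
\begin{equation}\label{vmu}
t^{1+\beta}(-v,\mu)=-\M(u)^{-1}\,t^{1+\beta}u_t\longrightarrow\beta\,\M(0)^{-1}(0,\phi)\ne0\qquad\text{in }\cY.
\end{equation}
Formula \eqref{inverse} identifies the first component of the limit as $-v_*$, with $v_*$ given by \eqref{stokes}. Moreover $(-v,\mu)=\cL'(\Theta(\gamma))+O(t^{-N})$ in $C^\infty$, and $\cL'(\Theta(\gamma))$ stays in a fixed finite dimensional space of smooth fields. So the convergence in \eqref{vmu} holds in $C^\infty$. This is case (A).

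\subsection{Exponential Convergence}

Suppose that $\gamma\equiv0$, so that $u=O(t^{-N})$ in $\cX_\infty$. By \eqref{tame} and interpolation, $\|\cN(u)\|_0\le C\|u\|_0\|u\|_3\le Ct^{-2}\|u\|_0$. Let $\bar u(t)=\sup_{s\ge t}\|u(s)\|_0$. Integrating $\Pi_+u$ forward from $t$ and $(\Pi_0+\Pi_-)u$ backward from infinity, we get
\[
\bar u(t+T)\le C(e^{-\delta T}+t^{-1})\,\bar u(t).
\]
Hence $u$ decays exponentially. Let $\lambda\in(0,\infty]$ be the supremum of all $a$ with $u=O(e^{-at})$. By Lemma \ref{smooth}, it does not depend on the norm.

Suppose first that $\lambda<\infty$. Then $\cN(u)=O(e^{-3\lambda t/2})$ in $\cX_\infty$. Choose $\lambda'\in(\lambda,\frac32\lambda)$ so that no eigenvalue has real part in $(\lambda,\lambda']$. Let $\Pi$ be the finite rank spectral projection for $\re\zeta\le\lambda$. By variation of constants, $e^{t\cA}\Pi u(t)$ has a limit $\xi$, and $u=e^{-t\cA}\xi+O(e^{-\lambda't})$. By the definition of $\lambda$, the vector $\xi$ is nonzero and has no component with $\re\zeta<\lambda$. The Jordan decomposition shows that $\|e^{-t\cA}\xi\|_1$ is comparable to $t^je^{-\lambda t}$ for some $j\ge0$. This is case (B).

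The following lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
If $\lambda=\infty$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Since $\omega<\pi/3$ in Lemma \ref{linear}, we can choose $\pi/6<\vartheta<\vartheta_1<\pi/2-\omega$. Then choose $p\in(\frac32,2)$ whose conjugate exponent satisfies $p'>\pi/(2\vartheta)$.

\textbf{Step 1. We show that $\|u(t)\|_1\le\exp(-ct^{p'})$ for large $t$.}
By Carleman's inequality for the Schatten class of order $p$ \cite[Section XI.9]{DS}, there is an entire function $\mathcal D\not\equiv0$, a regularized determinant, such that
\[
|\mathcal D(\zeta)|+\|\mathcal D(\zeta)(\cA-\zeta)^{-1}\|\le e^{C(1+|\zeta|^p)}.
\]
By the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}, for large $\rho$ we have $|\mathcal D|\ge e^{-C\rho^p}$ in $|\zeta|\le3\rho$, outside discs whose radii have sum at most $\rho/20$. Choose $a\in[\rho,\frac65\rho]$ so that the line $\re\zeta=a$ misses these discs. Where $|\zeta|\ge3\rho$ on this line, \eqref{resolvent} applies. Thus
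\begin{equation}\label{line}
\|(\cA-\zeta)^{-1}\|_{\cX_0\to\cX_2}\le e^{C\rho^p}\qquad\text{for }\re\zeta=a.
\end{equation}

Shift time so that $u$ is smooth and $\|u\|_1\le1$ on $[0,\infty)$. The function
\[
k(a)=2+\|e^{at}u\|_{L^2(0,\infty;\cX_2)}+\|e^{at}u\|_{L^\infty(0,\infty;\cX_1)}
\]
is finite and nondecreasing. By \eqref{tame}, $\|e^{at}\cN(u)\|_{L^2\cX_0}\le Ck(a/2)^2$. Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Then $U=e^{at}\chi u$ solves
\[
U_t+(\cA-a)U=e^{at}(\chi\cN(u)+\chi'u)\qquad\text{on }\R.
\]
Plancherel's theorem, \eqref{line} and the embedding $L^2\cX_2\cap H^1\cX_0\subset L^\infty\cX_1$ give $k(a)\le e^{C\rho^p}k(a/2)^2$. Hence
\[
\log k(\rho)\le C\rho^p+2\log k(3\rho/5).
\]
Since $2(3/5)^p<1$, iteration yields $\log k(\rho)\le C\rho^p$. So $\|u(t)\|_1\le\exp(C\rho^p-\rho t)$, and it remains to minimize over $\rho$.

\textbf{Step 2. Continuation to a sector.}
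We use the scaling device of Angenent \cite{An}. Let $\Omega=\{\frac12<\re\zeta<2,\ |\arg\zeta|<\vartheta_1\}$. By \eqref{resolvent} and Plancherel's theorem there is $a_0$ such that, uniformly for $\zeta\in\Omega$, the problem $U_s+\zeta\cA U=h$, $U(0)=U_0$, has a unique solution on $[0,T]$, and
\[
\|U\|_{L^2\cX_2}+\|U\|_{C\cX_1}\le Ce^{a_0T}(\|U_0\|_1+\|h\|_{L^2\cX_0}).
\]
Suppose that $\|u(t_0)\|_1\le ce^{-2a_0T}$ with $c$ small. By \eqref{tame} and the contraction principle, the problem $U_s=\zeta\cF(U)$, $U(0)=u(t_0)$, has a solution on $[0,T]$ that is holomorphic in $\zeta\in\Omega$ and satisfies $\|U\|_1\le1$. For real $\zeta$, uniqueness gives $U(s)=u(t_0+\zeta s)$.

Fix a small $\epsilon>0$. The smallness condition holds with $t_0=\epsilon T$ for all large $T$. Hence $u$ extends holomorphically to $T(\epsilon+\Omega)$, with $\|u\|_1\le1$. These sets are convex and symmetric about the real axis, so the extensions agree on overlaps. Their union contains a sector $T_1+\{|\arg t|<\vartheta\}$.

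The map $t\mapsto(t-T_1)^{\pi/(2\vartheta)}$ turns $u$ into a bounded holomorphic function on a half-plane. By Step 1 and the choice of $p$, it decays faster than every exponential on the real axis. By the Phragm\'en--Lindel\"of principle it vanishes. So $u(t)=0$ for large $t$.

Finally, return to the original time, and suppose that $u=0$ on $[t_1,\infty)$ with $t_1>0$ minimal. Apply the construction above with $T=1$ and $t_0<t_1$ close to $t_1$. It shows that $u$ is real analytic on $(t_0,t_0+1)$, which contradicts the minimality of $t_1$.
\end{proof}

\section{Occurrence of the Algebraic Rates}

We prove Theorem \ref{sharp}. Put $L_0=-\Delta+\eta^{-2}(|d_\infty|^2-1)$. Then $Le=L_0e+2\eta^{-2}(d_\infty\cdot e)d_\infty$, and
\begin{equation}\label{expand}
E(d_\infty+e)-E(d_\infty)=\tfrac12(L_0e,e)+\tfrac1{4\eta^2}\big\|2d_\infty\cdot e+|e|^2\big\|^2.
\end{equation}

\textbf{The case $\eta>1/(2\pi)$.}
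The field $e=\partial_id_\infty$ has zero mean and lies in $\ker L$. So $0=(Le,e)\ge(4\pi^2-\eta^{-2})\|e\|^2$, and $d_\infty$ is constant. If $d_\infty=0$, then $\ker L=\{0\}$ and (A) is impossible.

Otherwise $|d_\infty|=1$. For large $t$ let $\bar d$ be the unit vector in the direction of the mean of $d$. Then $e=d-\bar d$ is orthogonal to the kernel of $-\Delta+f'(\bar d)$, which consists of the constants perpendicular to $\bar d$. Hence $\|\mu\|\ge c\|e\|_{H^2}$ and $E(d)\le C\|\mu\|^2$. By \eqref{energy} the energy decays exponentially, which is incompatible with \eqref{vmu}.

\medskip
To construct slow solutions we use a center manifold. The theorem in Hilbert spaces \cite[Chapter 2, Theorem 2.20]{HI} requires a smooth map $\cN:\cX_2\to\cX_0$, finitely many eigenvalues of finite multiplicity on $i\R$ separated from the rest of the spectrum, and a resolvent bound $C/|\zeta|$ for large $\zeta\in i\R$. Lemma \ref{linear} supplies these. So there is a $C^6$ map $\Theta$ as in Section 4.1 with $R=0$. By \eqref{reduced}, each small trajectory of $\dot z=Z=-g^{-1}\nabla W$ gives a strong, hence smooth, solution $\Theta(z(t))$.

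The system is invariant under translations, under $d\mapsto-d$, and under the reflections $\mathsf R_i$, which change the sign of $x_i$, $v_i$ and $d_i$. We may therefore work among the fields invariant under a group of such symmetries that fixes $d_\infty$.

\begin{lemma}\label{half}
Suppose that, among the invariant fields,
\begin{enumerate}
\item[\rm(a)] $L_0\ge0$;
\item[\rm(b)] the solutions of $L_0e=0$, $d_\infty\cdot e=0$ are the multiples of one field $\phi\ne0$;
\item[\rm(c)] $2d_\infty\cdot e+|\phi|^2\not\equiv0$ whenever $L_0e=0$.
\end{enumerate}
Then there is a solution of type {\rm(A)} with $\beta=\frac12$ whose profile is a multiple of $\phi$.
\end{lemma}

\begin{proof}
By (a) and (b), the invariant part of $\ker L$ is $\R\phi$. Write $\Theta(z)=(v(z),e(z))$, with $v=O(z^2)$ and $e=z\phi+z^2e_2+O(z^3)$. By \eqref{expand}, $W=O(z^4)$. Then \eqref{reduced} gives $Z=O(z^3)$ and $v=O(z^3)$. Using \eqref{expand} again,
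\[
W=z^4\Big[\tfrac12(L_0e_2,e_2)+\tfrac1{4\eta^2}\big\|2d_\infty\cdot e_2+|\phi|^2\big\|^2\Big]+O(z^5).
\]
The bracket is positive by (a) and (c). Thus $\dot z=-cz^3+O(z^4)$ with $c>0$, and small positive solutions satisfy $z\sim(2ct)^{-1/2}$.
\end{proof}

\textbf{The case $\eta=1/(2\pi)$.}
Take $d_\infty=0$, and the fields that depend only on $x_1$ and are invariant under all $\mathsf R_i$. Lemma \ref{half} applies with $\phi=(\sin2\pi x_1,0,\dots)$. This completes (i).

\medskip
\textbf{Proof of (ii) for $n=2$.}
Let $j\ge2$ and $b=2\pi j$. Choose the modulus $k\in(0,1)$ of the Jacobi functions so that $\operatorname{sn}$ has least period $b$. Put $\eta^{-2}=b^2(1+k^2)$ and
\[
d_\infty=(\psi(x_1),0),\qquad\psi=\sqrt2\,\eta bk\operatorname{sn}(bx_1),\qquad\phi=(0,\ \operatorname{dn}(bx_1)\sin bx_2).
\]
We have $\operatorname{sn}''=(2k^2\operatorname{sn}^2-1-k^2)\operatorname{sn}$ and $\operatorname{dn}''=(2k^2\operatorname{sn}^2-k^2)\operatorname{dn}$. Hence $d_\infty$ is an equilibrium, $L_0\psi=0$, and $L_0\operatorname{dn}(bx_1)=-b^2\operatorname{dn}(bx_1)$.

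Impose $\mathsf R_1$, $\mathsf R_2$ and the period $1/j$ in $x_2$. First components are then odd in $x_1$, and $\psi$ is their ground state because it is positive on $(0,\frac12)$. Second components are odd in $x_2$, and $\phi_2$ is their ground state because $\operatorname{dn}>0$. So $L_0\ge0$, with kernel spanned by $d_\infty$ and $\phi$. Conditions (b) and (c) follow, since $|\phi|^2$ depends on $x_2$.

Finally let $\varphi=\psi\phi_2$ and $w=(-\partial_2\varphi,\partial_1\varphi)\in V$. Then
\begin{equation}\label{nonzero}
(\phi,Kw)=\int\varphi\,[-\alpha\partial_1w_2+(1-\alpha)\partial_2w_1]\,dx=\alpha\|\partial_1\varphi\|^2+(1-\alpha)\|\partial_2\varphi\|^2>0.
\end{equation}
By \eqref{stokes}, $v_*\ne0$.

\medskip
\textbf{Proof of (ii) for $n=3$.}
Let $\rho=(1-4\pi^2\eta^2)^{1/2}$ and
\[
d_\infty=\rho(\sin2\pi x_1,\cos2\pi x_1,0),\qquad\phi=(0,0,\sin2\pi x_3),
\]
so that $L_0=-\Delta-4\pi^2$. Impose independence of $x_2$, the reflections $\mathsf R_1$ and $\mathsf R_3$, and the translation by $(\frac12,0,\frac12)$ combined with $d\mapsto-d$. Invariant directors have zero mean, so (a) holds. The invariant kernel of $L_0$ consists of the fields
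\[
e=(c_1\sin2\pi x_1,\ c_2\cos2\pi x_1+c_3\cos2\pi x_3,\ c_4\sin2\pi x_3).
\]
If $d_\infty\cdot e=0$, then $c_1=c_2=c_3=0$, which is (b). The mode $\cos4\pi x_3$ occurs in $|\phi|^2$ but not in $d_\infty\cdot e$, which gives (c). The computation \eqref{nonzero} in the variables $(x_1,x_3)$, with $\varphi=\rho\sin2\pi x_1\sin2\pi x_3$, shows that $v_*\neq0$.

\medskip
\textbf{Proof of (iii).}
Put $s=2\pi(x_1+x_2)$, $\rho=\sqrt{3/5}$ and $d_\infty=\rho(\cos s,\sin s,0)$. Then $L_0=-\Delta-8\pi^2$. Direct substitution shows that $\ker L$ contains
\[
\phi^{(1)}=(3-\cos2s,\ -\sin2s,\ 0),\qquad
\phi^{(2)}=(0,\ 0,\ \cos2\pi(x_1+x_3)+\cos2\pi(x_2-x_3)).
\]
We impose no symmetry. By \eqref{expand}, the cubic part of $W$ is
\[
W_3(\phi)=\eta^{-2}\int(d_\infty\cdot\phi)|\phi|^2dx.
\]
Since $d_\infty\cdot\phi^{(1)}=2\rho\cos s$, the coefficient of $c^2$ in $W_3(\phi^{(1)}+c\phi^{(2)})$ is $\eta^{-2}\rho\ne0$. So the odd function $W_3$ has a positive maximum on the unit sphere, at a point $\omega_*$. This is the positivity condition of Adams and Simon \cite{AS}.

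Write $z=r\omega$ with $|\omega|=1$, and divide the field $Z=-\nabla W_3+O(|z|^3)$ by $r$. The new field extends to $r=0$ as a $C^2$ field, and $(0,\omega_*)$ is a rest point. Its radial eigenvalue is $-3W_3(\omega_*)<0$, and its angular eigenvalues are nonnegative. The stable manifold is therefore a curve transverse to $\{r=0\}$. On its half with $r>0$ we have $\dot r\sim-3W_3(\omega_*)r^2$ in the original time, so $\beta=1$. The proof of Theorem \ref{sharp} is complete. \hfill$\square$

\section{Remark on Flows with Nonzero Mean Velocity}

If $v_0$ has mean $\bar v\ne0$, the director need not converge in a fixed frame \cite[Section 5]{WXL}. However, the system is Galilean invariant. The pair
\[
\tilde v(x,t)=v(x+t\bar v,t)-\bar v,\qquad\tilde d(x,t)=d(x+t\bar v,t)
\]
is again a solution, and $\tilde v$ has zero mean. For $n=2$, Theorem \ref{main} therefore describes every solution with regular data in the moving frame. In case (A),
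\[
d(x,t)=d_\infty(x-t\bar v)+t^{-\beta}\phi(x-t\bar v)+o(t^{-\beta}),
\]
\[
v(x,t)=\bar v+t^{-1-\beta}v_*(x-t\bar v)+o(t^{-1-\beta}).
\]
The same holds for $n=3$ whenever $(\tilde v,\tilde d)$ satisfies \eqref{H}.

\end{document}
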